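\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\begin{document}

\title{Rounding multi-allocations with subadditive valuations: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A $d$-multi-allocation lets up to $d$ agents hold the same indivisible item. Feige proved that if valuations are subadditive and $d$ is a power of~2, then the bundles can be made disjoint so that every agent keeps a $\frac{1}{d}$ fraction of her value, minus $\frac{d-1}{d}$ times the value of her best item. We give a self-contained proof of about one page. It rests on one recursive definition and one induction on the edges of a multi-graph, and needs neither strategy stealing, nor determinacy, nor Eulerian walks. In a separate section we use the same induction to prove the theorem for every integer $d$, answering a question of Feige.
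\end{abstract}

\section{Introduction}

Let $\items$ be a set of $m$ indivisible items, to be divided among $n$ agents. Agent $i$ evaluates bundles (subsets of $\items$) by a valuation $v_i$. Throughout, valuations are monotone, vanish on the empty set, and are subadditive, meaning that $v_i(S \cup T) \le v_i(S) + v_i(T)$ for all $S$ and $T$. Any sequence of bundles $A_1, \ldots, A_n$ is called a {\em multi-allocation}, and the agents $i$ with $e \in A_i$ are the {\em holders} of item $e$. It is a {\em $d$-multi-allocation} if no item has more than $d$ holders, and an {\em allocation} if no item has more than one. Given $A_1, \ldots, A_n$, we write $\delta_i = \max_{e \in A_i} v_i(\{e\})$, with $\delta_i = 0$ if $A_i$ is empty.

Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Feige \cite{Feige25}]
\label{thm:main}
If $d \ge 2$ is a power of~2, then for every $d$-multi-allocation $A_1, \ldots, A_n$ there are disjoint bundles $A'_i \subseteq A_i$ such that for all $i$,
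$$v_i(A'_i) \ge \frac{v_i(A_i)}{d} - \frac{d-1}{d}\delta_i.$$
\end{theorem}

The bound is tight, as shown in~\cite{Feige25} by $d$ additive agents who all hold the same $d-1$ items of unit value.

The complete proof of Theorem~\ref{thm:main} is Section~\ref{sec:proofs}. Feige asks whether the restriction to powers of~2 can be dropped. With an additional argument, given in Section~\ref{sec:extensions}, we show that it can.

\begin{theorem}
\label{thm:all}
Theorem~\ref{thm:main} holds for every positive integer $d$.
\end{theorem}

\subsection{Applications to fair allocations}

The {\em maximin share} (MMS) of agent $i$ is the largest $\mu_i$ for which $\items$ can be partitioned into $n$ bundles, each worth at least $\mu_i$ to her. A (multi-)allocation is $\rho$-MMS if every agent $i$ values her bundle at $\rho\mu_i$ or more. Theorem~\ref{thm:all} sharpens the subadditive MMS sampling lemma of~\cite{Feige25}, in which $d$ has to be rounded up to a power of~2. The deduction is the same as there.

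\begin{corollary}
\label{cor:mms}
If all instances with at most $n$ agents have $\rho$-MMS $d$-multi-allocations, then they all have $\frac{\rho}{2d-1}$-MMS allocations.
\end{corollary}

\begin{proof}
Put $\alpha = \frac{\rho}{2d-1}$. As long as some agent $i$ values some item at $\alpha\mu_i$ or more, let her leave with that item. Each departure spoils at most one bundle of any partition, so every remaining agent $i$ still has MMS at least $\mu_i$. Apply Theorem~\ref{thm:all} to a $\rho$-MMS $d$-multi-allocation of the remaining instance. Agent $i$ gets at least $(\rho - (d-1)\alpha)\mu_i/d = \alpha\mu_i$.
\end{proof}

For example, Li and Sun~\cite{LS26} construct $\frac{1}{2}$-MMS $(1 + \log^* n)$-multi-allocations. From Theorem~\ref{thm:main} they derive $\frac{1}{4D-2}$-MMS allocations, where $D$ is $1 + \log^* n$ rounded up to a power of~2. With Theorem~\ref{thm:all}, their ratio becomes $\frac{1}{4\log^* n + 2}$.

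\subsection{Related work}
\label{sec:related}

Multi-allocations were used as a step towards approximate MMS allocations by Seddighin and Seddighin~\cite{SS24}, and then in~\cite{FH25, SS25}. These works resolve conflicts at random and appeal to concentration bounds, which gives weaker guarantees than Theorem~\ref{thm:main}.

The closest work to ours is~\cite{Feige25}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. That proof studies a game in which two players take turns picking items, and has four steps.

\begin{enumerate}
\item A strategy stealing simulation shows that picking first is no worse than picking second.
\item Determinacy of the game, applied to a dual valuation, bounds the sum of the two game values.
\item A 2-multi-allocation is viewed as a multi-graph. After its degrees are made even, a token traverses it in closed trails, and a case analysis (which uses step~1 again) matches what each agent sees with the two player game.
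\item The holders of each item are paired up, so that $d$ can be halved repeatedly.
\end{enumerate}

From~\cite{Feige25} we take step~4, as well as the idea of protecting each agent by a game value while a token moves through a multi-graph. The simplification comes from a different game, in which whoever has the token may also {\em give an item away} and keep the token. The two values of this game are the maximum and the minimum of one list of numbers. Hence step~1 disappears, step~3 becomes an induction that deletes one edge at a time, and step~2 is replaced by the same induction on a graph with two vertices.

Our rule for passing the token is the tie-breaking rule that Develin and Payne~\cite{DP10} use in discrete bidding games. Section~\ref{sec:extensions} borrows two more ideas. One is to round a fractional vector one binary digit at a time, as in discrepancy theory~\cite{LSV86}. The other is from Alon's algorithm for matchings in regular bipartite multi-graphs~\cite{Alon03}: pad up to a large power of~2, and make the padding shrink by half in every round.

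\section{Proofs}
\label{sec:proofs}

Section~\ref{sec:values} attaches a low value and a high value to every set function. Section~\ref{sec:orient} shows that all vertices of a multi-graph can get their low values simultaneously. Section~\ref{sec:halving} bounds the low value of a subadditive valuation and concludes the proof of Theorem~\ref{thm:main}.

\subsection{Low and high values}
\label{sec:values}

A {\em set function on} a finite set $R$ is an arbitrary map $f : 2^R \to \mathbb{R}$. For $e \in R$, winning $e$ and losing $e$ leave two set functions on $R \setminus \{e\}$, namely
$$f^{+e}(S) = f(S \cup \{e\}) \qquad \mbox{and} \qquad f^{-e}(S) = f(S).$$

\begin{definition}
\label{def:values}
If $R$ is empty, then $\lo(f) = \hi(f) = f(\emptyset)$. Otherwise, the {\em list} of $f$ consists of the $2|R|$ numbers
$$\lo(f^{+e}), \quad \hi(f^{-e}) \qquad (e \in R).$$
Its smallest entry is $\lo(f)$, and its largest entry is $\hi(f)$.
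\end{definition}

For intuition only, think of an agent with payoff $f$ who faces an adversary. Whoever has the token names an item and decides who wins it, and the token then goes to the loser of that item. The agent can secure $\hi(f)$ if she starts with the token, and $\lo(f)$ if she does not.

\subsection{Orienting a multi-graph}
\label{sec:orient}

Our multi-graphs may have parallel edges, but have no loops. An {\em orientation} gives every edge to one of its two endpoints, and $B_i$ denotes the set of edges given to vertex $i$.

\begin{lemma}
\label{lem:orient}
Let every vertex $i$ of a multi-graph have a set function $f_i$ on its incident edges, and let $t$ be any vertex.
\begin{itemize}
\item[(a)] Some orientation has $f_i(B_i) \ge \lo(f_i)$ for all $i$, and $f_t(B_t) \ge \hi(f_t)$.
\item[(b)] Some orientation has $f_i(B_i) \le \hi(f_i)$ for all $i$, and $f_t(B_t) \le \lo(f_t)$.
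\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of edges. An isolated vertex $i$ has $f_i(B_i) = \lo(f_i) = \hi(f_i)$. This settles the case of no edges. It also lets us assume that $t$ is not isolated, as otherwise we may replace $t$ by any other vertex.

(a) Choose a largest entry in the list of $f_t$. If it is $\lo(f_t^{+e})$, give $e$ to $t$. If it is $\hi(f_t^{-e})$, give $e$ to its other endpoint. Let $p$ be the endpoint that wins $e$, and $q$ the endpoint that loses it. Delete $e$, replace $f_p$ by $f_p^{+e}$ and $f_q$ by $f_q^{-e}$, and orient the other edges by induction, with $q$ in the role of $t$. In the resulting orientation of the whole graph,
$$f_p(B_p) \ge \lo(f_p^{+e}), \qquad f_q(B_q) \ge \hi(f_q^{-e}),$$
and $f_i(B_i) \ge \lo(f_i)$ for all other $i$. The two displayed right hand sides are entries in the lists of $f_p$ and $f_q$, so they are at least $\lo(f_p)$ and $\lo(f_q)$. One of $p,q$ is $t$, and its entry is the one we chose, which equals $\hi(f_t)$.

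(b) Choose a smallest entry in the list of $f_t$ and proceed in the same way, now applying part (b) inductively with $p$ in the role of $t$. This gives
$$f_p(B_p) \le \lo(f_p^{+e}), \qquad f_q(B_q) \le \hi(f_q^{-e}),$$
and $f_i(B_i) \le \hi(f_i)$ for all other $i$. The two entries are at most $\hi(f_p)$ and $\hi(f_q)$, and the entry of $t$ equals $\lo(f_t)$.
\end{proof}

\subsection{Making the bundles disjoint}
\label{sec:halving}

For a set function $f$ on a nonempty set $R$, the number $\lo(f)$ equals either some $\lo(f^{+e})$ or some $\hi(f^{-e})$. Keep expanding it in this way until the second case occurs, or until no items remain (at which point $\lo = \hi$). This yields disjoint sets $W, L \subseteq R$, the items won and lost on the way, such that
\begin{equation}
\label{eq:unfold}
|L| \le 1 \ \mbox{ and } \ \lo(f) = \hi(g), \ \mbox{ where $g(S) = f(W \cup S)$ on $R \setminus (W \cup L)$.}
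\end{equation}

\begin{lemma}
\label{lem:half}
If $v$ is a subadditive valuation on $R$ and no item is worth more than $\delta \ge 0$, then $v(R) \le 2\lo(v) + \delta$.
\end{lemma}

\begin{proof}
Take $W$, $L$ and $g$ as in~(\ref{eq:unfold}) for $f = v$. Regard the items of $R \setminus (W \cup L)$ as parallel edges between two vertices, both with set function $g$. Lemma~\ref{lem:orient}(b) partitions them into $B_1$ and $B_2$ such that $v(W \cup B_1)$ and $v(W \cup B_2)$ are both at most $\hi(g) = \lo(v)$. The sets $W \cup B_1$, $W \cup B_2$ and $L$ cover $R$, so the claim follows by subadditivity.
\end{proof}

Theorem~\ref{thm:main} now follows by halving, as in~\cite{Feige25}.

\medskip

\begin{proof}
Form a multi-graph whose vertices are the agents and one extra vertex. For every item, pair up its holders and join each pair by an edge. If one holder is left over, join her to the extra vertex. As $d$ is even, every item gives rise to at most $d/2$ edges.

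The edges at agent $i$ are in one to one correspondence with the items of $A_i$, so we may take $f_i$ to be $v_i$ restricted to $A_i$. The extra vertex gets the zero function. Lemmas~\ref{lem:orient}(a) and~\ref{lem:half} give a $\frac{d}{2}$-multi-allocation with $B_i \subseteq A_i$ and
$$v_i(B_i) + \delta_i \ \ge\ \lo(f_i) + \delta_i \ \ge\ \frac{v_i(A_i) + \delta_i}{2}.$$
No item of $B_i$ is worth more than $\delta_i$ to agent $i$, so we can repeat this step with the same $\delta_i$. After $\log_2 d$ steps we have an allocation with $v_i(A'_i) + \delta_i \ge (v_i(A_i) + \delta_i)/d$, which is the required bound.
\end{proof}

\section{Extensions}
\label{sec:extensions}

We now prove Theorem~\ref{thm:all}. It is the case $d_1 = \cdots = d_n = d$ of the next theorem, which also contains the version with agent dependent multiplicities that is stated in~\cite{Feige25} for powers of~2.

\begin{theorem}
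\label{thm:weighted}
Let $A_1, \ldots, A_n$ be a multi-allocation, and let $d_1, \ldots, d_n$ be positive integers with $\sum_{i \,:\, e \in A_i} 1/d_i \le 1$ for every item $e$. Then there are disjoint bundles $A'_i \subseteq A_i$ such that for all $i$,
$$v_i(A'_i) \ge \frac{v_i(A_i)}{d_i} - \frac{d_i-1}{d_i}\delta_i.$$
\end{theorem}

The plan is to give agent $i$ about $2^K/d_i$ copies of each of her items, and to halve the numbers of copies $K$ times. Let $\one_S$ denote the indicator vector of $S$. For $z \in \mathbb{Z}^{\items}$, let $R(z)$ be the set of items $e$ for which $z_e$ is odd. For $S \subseteq R(z)$ put
$$z^S = \lfloor z/2 \rfloor + \one_S.$$
This is $z/2$, rounded up on $S$ and down elsewhere. Zero coordinates stay zero, and nonnegative coordinates stay nonnegative. We measure errors by $P(z) = \sum_e \max(z_e, 0)$.

The following lemma says that halving can also cut in half the excess over a target vector, or the shortfall from it.

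\begin{lemma}
\label{lem:vectors}
Let $w, z_1, \ldots, z_r \in \mathbb{Z}^{\items}$, and let $f_i$ be a set function on $R(z_i)$ for $1 \le i \le r$. Each of the following holds for some choice of sets $B_i \subseteq R(z_i)$.
\begin{itemize}
\item[(a)] $f_i(B_i) \ge \lo(f_i)$ for all $i$, and $P(\sum_i z_i^{B_i} - w) \le \frac{1}{2} P(\sum_i z_i - 2w)$.
\item[(b)] $f_i(B_i) \le \hi(f_i)$ for all $i$, and $P(w - \sum_i z_i^{B_i}) \le \frac{1}{2} P(2w - \sum_i z_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z_0 = 2w - \sum_{i=1}^r z_i$. Every item lies in an even number of the sets $R(z_0), \ldots, R(z_r)$. Pairing these up, item by item, gives a multi-graph on $\{0, \ldots, r\}$ in which the edges at $i$ correspond to the items of $R(z_i)$. In any orientation, each edge rounds one endpoint up and the other down, so $z_0^{B_0} = w - \sum_{i=1}^r z_i^{B_i}$.

For (a), let $f_0(S) = -P(-(z_0^S))$ and $c = -P(-z_0)$. For (b), let $f_0(S) = P(z_0^S)$ and $c = P(z_0)$. If $S$ and $T$ partition $R(z_0)$, then $z_0^S$ and $z_0^T$ add up to $z_0$, and have opposite signs in no coordinate. Hence in both cases $f_0(S) + f_0(T) = c$. The two parts of Lemma~\ref{lem:orient}, applied to two vertices that share the edges $R(z_0)$ and both have set function $f_0$, thus show that $\lo(f_0) \le c/2 \le \hi(f_0)$.

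Now apply Lemma~\ref{lem:orient} to the multi-graph on $\{0, \ldots, r\}$, with $t = 0$. Part (a) gives $f_0(B_0) \ge c/2$ and part (b) gives $f_0(B_0) \le c/2$, which are the respective claims about $P$.
\end{proof}

Fix a valuation $v$. For nonnegative $z \in \mathbb{Z}^{\items}$, let $V_0(z)$ be the value under $v$ of the support of $z$. For $k \ge 1$ define
$$V_k(z) = \lo(f_{k,z}), \quad \mbox{where $f_{k,z}(S) = V_{k-1}(z^S)$ on $R(z)$.}$$
The next lemma takes the place of Lemma~\ref{lem:half}.

\begin{lemma}
\label{lem:cover}
Let $d \ge 1$ and $K \ge 0$ be integers, let no item of $A \subseteq \items$ be worth more than $\delta \ge 0$, and put $\tau = V_K(\lceil 2^K/d \rceil \one_A)$. Then $v(A) \le d\tau + (d-1)\delta$.
\end{lemma}

\begin{proof}
For $k = K, K-1, \ldots, 0$ we find nonnegative integer vectors $z_1, \ldots, z_d$ with
\begin{equation}
\label{eq:invariant}
V_k(z_j) \le \tau \ \mbox{ for all $j$}, \qquad P\Big(2^k \one_A - \sum_j z_j\Big) \le d-1.
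\end{equation}
For $k = 0$, this says that the $d$ supports are each worth at most $\tau$, and together miss at most $d-1$ items of $A$. The lemma then follows by monotonicity and subadditivity.

For $k = K$, take $z_j = \lceil 2^K/d \rceil \one_A$ for all $j$. Suppose that~(\ref{eq:invariant}) holds for some $k \ge 1$. For each $j$, take $W_j$ and $L_j$ as in~(\ref{eq:unfold}) for $f = f_{k,z_j}$, and put $y_j = z_j + \one_{W_j} - \one_{L_j}$. Only odd coordinates were changed, so $y_j$ is nonnegative, $R(y_j) = R(z_j) \setminus (W_j \cup L_j)$, and $y_j^S = z_j^{W_j \cup S}$ for all $S \subseteq R(y_j)$. Thus $f_{k,y_j}$ is the function $g$ of~(\ref{eq:unfold}), and
$$\hi(f_{k,y_j}) = V_k(z_j) \le \tau.$$
As $|L_j| \le 1$ for every $j$, we also have $P(2^k \one_A - \sum_j y_j) \le 2d-1$.

Apply Lemma~\ref{lem:vectors}(b) to the vectors $y_j$ and the functions $f_{k,y_j}$, with $w = 2^{k-1}\one_A$. We get $V_{k-1}(y_j^{B_j}) \le \tau$ for all $j$, and $P(2^{k-1}\one_A - \sum_j y_j^{B_j}) \le d - \frac{1}{2}$. Since $P$ takes integer values, the vectors $y_j^{B_j}$ satisfy~(\ref{eq:invariant}) for $k-1$.
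\end{proof}

It remains to deduce Theorem~\ref{thm:weighted}.

\medskip

\begin{proof}
Write $V^i_k$ and $f^i_{k,z}$ for the functions defined from $v_i$. Choose $K$ with $2^K > mn$, start with $z_i = \lceil 2^K/d_i \rceil \one_{A_i}$, and put $\tau_i = V^i_K(z_i)$. By the assumption on the $d_i$, every coordinate of $\sum_i z_i$ is at most $2^K + n$, so $P(\sum_i z_i - 2^K \one_{\items}) \le mn$.

For $k = K, \ldots, 1$, apply Lemma~\ref{lem:vectors}(a) to the current vectors $z_i$ and the functions $f^i_{k,z_i}$, with $w = 2^{k-1}\one_{\items}$, and replace each $z_i$ by $z_i^{B_i}$. In each round $V^i_{k-1}(z_i^{B_i}) \ge V^i_k(z_i)$. Hence the final vectors satisfy
$$V^i_0(z_i) \ge \tau_i \ \mbox{ for all $i$}, \qquad P\Big(\sum_i z_i - \one_{\items}\Big) \le \frac{mn}{2^K} < 1.$$
Let $A'_i \subseteq A_i$ be the support of the final $z_i$. The vectors are nonnegative and integral, so the second inequality shows that these bundles are disjoint. The first says that $v_i(A'_i) \ge \tau_i$, and Lemma~\ref{lem:cover} gives $\tau_i \ge (v_i(A_i) - (d_i - 1)\delta_i)/d_i$.
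\end{proof}

\section{Discussion}

Lemma~\ref{lem:orient} holds for arbitrary set functions. Subadditivity serves only to bound the value of a bundle once it has been covered by a few sets of small value and a few single items.

Like the proof in~\cite{Feige25}, ours establishes existence only, since evaluating Definition~\ref{def:values} directly takes exponential time. We do not know whether an allocation as in Theorem~\ref{thm:main} can be found with polynomially many value or demand queries, even for $d = 2$.

\end{document}
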